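\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Combinatorial Ricci flows and degenerate circle patterns]
{A short proof of the convergence of combinatorial Ricci flows to degenerate circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takatsu determined the limit of the combinatorial Ricci flow on a surface of nonpositive Euler characteristic when Thurston's inequalities hold, but not all of them strictly. We give a short proof of her theorem, in which one estimate and the classical rigidity of circle patterns replace the infinitesimal analysis of the collapsing circles.
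\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface with $\chi(S)\le0$. We work in Euclidean geometry if $\chi(S)=0$ and in hyperbolic geometry if $\chi(S)<0$. Fix a \emph{triangulation} $T=(V,E,F)$ of $S$, meaning a cell decomposition that lifts to a simplicial triangulation of the universal cover, and a \emph{weight} $\Theta:E\to[0,\pi/2]$.

A \emph{metric} is a vector of radii $r\in\R^V_{>0}$. It assigns to an edge $e=uv$ the length $\ell(e;r)$ of the third side of a triangle in which two sides of lengths $r_u,r_v$ enclose the angle $\pi-\Theta(e)$. These lengths make each face a nondegenerate geodesic triangle \cite[Lemma~13.7.2]{Th}. The \emph{curvature} $K_v(r)$ is $2\pi$ minus the sum of the angles at $v$, and $r$ is a \emph{circle pattern metric} if $K(r)=0$. Chow and Luo \cite{CL} introduced the \emph{combinatorial Ricci flow}
\begin{equation}\label{flow}
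\frac{dr_v}{dt}=
\begin{cases}
-K_v(r)\,r_v,&\chi(S)=0,\\
-K_v(r)\sinh r_v,&\chi(S)<0.
\end{cases}
\end{equation}

For $U\subset V$, let $\tau_U$ be the subcomplex formed by the cells having all their vertices in $U$. Let $\Lk(U)$ be the set of triangles $f$ with exactly one corner in $U$, and let $e_f$ be the side opposite that corner. Put
\[
\phi(U):=2\pi\chi(\tau_U)-\sum_{f\in\Lk(U)}\bigl(\pi-\Theta(e_f)\bigr).
\]

\begin{theorem}[Thurston \cite{Th}, Chow--Luo \cite{CL}]\label{classical}
A circle pattern metric exists if and only if $\phi(U)<0$ for all nonempty $U\subsetneq V$. In that case every solution of \eqref{flow} converges to a circle pattern metric.
\end{theorem}

Chow and Luo \cite[\S7]{CL} asked what the flow does when these inequalities fail. Takatsu answered this in the borderline case. Call $U$ \emph{tight} if $U\ne V$ and $\phi(U)=0$, and let $Z_T$ be the union of all tight sets.

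\begin{theorem}[{Takatsu \cite[Theorem 1.2]{Ta}}]\label{main}
Assume that $\phi(U)\le0$ for all $U\subset V$ and that $Z_T\neq\emptyset$. Then $S$ has a weighted triangulation $T_0$ with vertex set $V\setminus Z_T$ for which the following holds. Every solution $r(t)$ of \eqref{flow} satisfies $K(r(t))\to0$ as $t\to\infty$, but has no limit in $\R^V_{>0}$. Moreover:
\begin{enumerate}
\item[(a)] If $\chi(S)=0$, then $r(t)$ has no limit in $\R^V_{\ge0}$. For each $v\in V\setminus Z_T$, the quotient $r(t)/r_v(t)$ converges to a vector $\rho\in\R^V_{\ge0}$ with zero set $Z_T$, and $\rho|_{V\setminus Z_T}$ is the unique circle pattern metric on $T_0$ with $\rho_v=1$.
\item[(b)] If $\chi(S)<0$, then $r(t)$ converges to a vector $\rho\in\R^V_{\ge0}$ with zero set $Z_T$, and $\rho|_{V\setminus Z_T}$ is the unique circle pattern metric on $T_0$.
\end{enumerate}
\end{theorem}

As reported in \cite{Ta}, Yamada had earlier obtained partial results for tori with at most three vertices. Analogues for flows of total geodesic curvature appear in \cite{HLSZ,HLTZZ}, but we know of no proof of Theorem~\ref{main} other than Takatsu's. She sorts the collapsing vertices into a hierarchy of scales and attaches a new curvature function to each cluster. For these functions she proves a Gauss--Bonnet formula, convexity, rigidity and existence. The resulting infinitesimal patterns are assembled into a comparison curve, which shows that $K\to0$, and the limit is identified by induction over the scales.

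Our proof never has to solve for the collapsing circles. The curvature converges because the flow is the gradient flow of a convex function, and the inequalities $\phi\le0$ force its limit to be zero. Any limit point of the radii is then a circle pattern metric on the triangulation obtained by deleting the vanishing circles. The key observation is that shrinking the circles of a tight set keeps the curvature small (Lemma~\ref{shrink}). By rigidity this cannot alter the limit point, so those circles must already have vanished.

We use no result of \cite{Ta}, nor Theorem~\ref{classical}. The facts about circle patterns that we quote are collected in Proposition~\ref{known}. The triangulation $T_0$ is the one found by Takatsu, and its diagonals of weight zero go back to Thurston. Lemmas~\ref{holes}, \ref{limit} and~\ref{gradient} are essentially known, and we prove them in the form needed here.

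Section~2 contains this background material. In Section~3 we prove Theorem~\ref{main}. The last subsection, which is not needed for that proof, recovers Takatsu's finer result on the ratios of the collapsing radii.

\section{Preliminaries}

From now on we assume that $\phi(U)\le0$ for all $U\subset V$.

\subsection{Weighted Triangulation}
Several corners of a triangle may lie at the same vertex, and we count them separately. Let $F^j_U$ be the set of triangles with exactly $j$ corners in $U$, so that $F^1_U=\Lk(U)$. The complex $\tau_U$ has $|F^3_U|$ triangles and $(|F^2_U|+3|F^3_U|)/2$ edges, whence
\begin{equation}\label{euler}
2\chi(\tau_U)=2|U|-|F^2_U|-|F^3_U|.
\end{equation}
Note that $\phi(V)=2\pi\chi(S)$ and that the empty set is tight. A \emph{hole} of $U$ is a component of the union of the open cells having a vertex in $U$. There is one hole around each component of $\tau_U$.

\begin{lemma}[cf.\ {\cite[\S13.7]{Th}, \cite[\S4]{CL}}]\label{holes}
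Each hole of a tight set $Z$ is an open disc with $k\in\{3,4\}$ sides $e_1,\dots,e_k$, and
\begin{equation}\label{closeup}
\sum_{i=1}^k\bigl(\pi-\Theta(e_i)\bigr)=2\pi.
\end{equation}
Furthermore, $U\cup Z\ne V$ for every tight set $U$.
\end{lemma}

\begin{proof}
Since $\phi$ is nonpositive and additive over the components of $\tau_Z$, the vertex set $W$ of each component is tight. Take the closed triangles with a corner in $W$, and glue them only along the edges with an endpoint in $W$. This gives a compact connected surface $D$ with one boundary edge $e_f$ for each $f\in\Lk(W)$. Let $m$ be the number of interior vertices of $D$ outside $W$. Then $\chi(D)=\chi(\tau_W)+m$, because the other cells cancel: $\partial D$ has as many vertices as edges, and there are $|F^1_W|+|F^2_W|$ edges with exactly one endpoint in $W$.

If $\Lk(W)$ were empty, we would have $D=S$, $m>0$ and $\phi(W)=2\pi(\chi(S)-m)<0$. So $D$ has boundary and $\chi(D)\le1$, while $\phi(W)=0$ gives $\chi(\tau_W)>0$. Hence $m=0$, $D$ is a disc whose interior is the hole, and \eqref{closeup} holds. Each term of \eqref{closeup} lies in $[\pi/2,\pi]$, so $2\le k\le4$. If $k=2$, the two sides of a lift of $D$ have the same endpoints and therefore coincide. The lift is then a closed surface in the universal cover, which is impossible since that cover is a plane.

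Finally, $\tau_U$ lies in disjoint open discs, so its loops are null-homotopic in $S$. On the other hand, $\tau_{V\setminus Z}$ is the complement of disjoint open $2$-cells, so it carries $\pi_1(S)\neq1$. Thus $V\setminus Z\not\subset U$.
\end{proof}

\begin{definition}
For a tight set $Z$, let $T_Z$ be obtained from $\tau_{V\setminus Z}$ as follows. Fill each three-sided hole with one triangle. Fill each four-sided hole with two triangles, separated by a fixed diagonal of weight $0$.
\end{definition}

Thus $T_Z$ is a weighted decomposition of $S$ into triangles, with vertex set $V\setminus Z$. Lemma~\ref{fill} will show that its lift is simplicial whenever we need this.

\subsection{Circle Pattern Metrics}
We use the coordinates
\[
x_v:=\log r_v\quad(\chi(S)=0),\qquad x_v:=\log\tanh(r_v/2)\quad(\chi(S)<0),
\]
which range over $\Omega=\R^V$ and $\Omega=(-\infty,0)^V$ respectively. We regard $K$ as a function of either $r$ or $x$, and write $K_U:=\sum_{u\in U}K_u$. The flow becomes $\dot x=-K(x)$.

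\begin{proposition}[{\cite[\S13.7]{Th}, \cite{CV}, \cite[\S\S2--3]{CL}}]\label{known}
The following hold for every weighted triangulation of $S$.
\begin{enumerate}
\item[(i)] $K=\nabla\psi$ for a smooth convex function $\psi$ on $\Omega$. Its Hessian $H$ satisfies $H_{uw}\le0$ for $u\ne w$, and $\sum_wH_{uw}\ge0$ for every $u$.
\item[(ii)] \textup{(Rigidity)} Two metrics with the same curvature are proportional if $\chi(S)=0$, and equal if $\chi(S)<0$.
\item[(iii)] If $\chi(S)=0$, then $K$ is invariant under scaling of $r$, and $K_V=0$.
\item[(iv)] Every solution of \eqref{flow} exists for all $t\ge0$.
\end{enumerate}
\end{proposition}

Consider a triangle with corners $1,2,3$, weights $\Theta_{ij}$ and $c_{ij}:=\cos\Theta_{ij}$. In both geometries, the law of cosines for the angle at the first corner reads
\begin{equation}\label{cos}
\cos\theta_1=\frac{p_2p_3-c_{12}c_{13}-c_{23}}
{\sqrt{p_2^2+1-c_{12}^2}\,\sqrt{p_3^2+1-c_{13}^2}},
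\end{equation}
where
\[
p_j:=\begin{cases}
r_1/r_j+c_{1j}&\text{(Euclidean)},\\
\sinh r_1\coth r_j+c_{1j}\cosh r_1&\text{(hyperbolic)}.
\end{cases}
\]
As a function of $(p_2,p_3)\in[c_{12},\infty]\times[c_{13},\infty]$, the right side of \eqref{cos} is continuous and nondecreasing in each variable. It runs from $-c_{23}$ at $(c_{12},c_{13})$ to $1$ at $(\infty,\infty)$. We read off three facts.
\begin{enumerate}
\item[(A)] We always have $\theta_1\le\pi-\Theta_{23}$. This bound is attained in the limit $r_1/r_2,\,r_1/r_3\to0$, provided that also $r_1\to0$ in the hyperbolic case.
\item[(B)] $\theta_1\to0$ as $r_1/r_2,\,r_1/r_3\to\infty$. In the hyperbolic case, also $\theta_1\to0$ as $r_1\to\infty$, uniformly in $r_2,r_3$.
\item[(C)] $\theta_1$ extends continuously to $r_1>0$, $r_2,r_3\ge0$. Hence $K_v$ extends continuously to $\{\rho\in\R^V_{\ge0}\mid\rho_v>0\}$.
\end{enumerate}

\begin{lemma}[cf.\ {\cite[Proposition 4.1]{CL}}]\label{limit}
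Let $U\subset V$. Then $K_U(r)\ge\phi(U)$ for every metric $r$. Moreover $K_U(r^n)\to\phi(U)$ whenever $r^n_u/r^n_w\to0$ for all $u\in U$, $w\notin U$ and, if $\chi(S)<0$, also $r^n_u\to0$ for all $u\in U$.
\end{lemma}

\begin{proof}
Let $\theta_f$ be the angle of $f$ at its corner in $U$ if $f\in F^1_U$, and at its corner outside $U$ if $f\in F^2_U$. Let $A_U$ be the total area of the triangles in $F^2_U\cup F^3_U$ in the hyperbolic case, and $0$ in the Euclidean case. The formula for the angle sum of a triangle and \eqref{euler} give
\begin{equation}\label{sum}
K_U=2\pi\chi(\tau_U)-\sum_{f\in F^1_U}\theta_f+\sum_{f\in F^2_U}\theta_f+A_U.
\end{equation}
The inequality follows from (A). The limit follows from (A) and (B), since the area of a hyperbolic triangle is less than the length of each of its sides.
\end{proof}

\subsection{Combinatorial Ricci Flow}
The only dynamical input is the following general fact. Results of this kind go back to Pazy \cite{P}; see Hirai--Sakabe \cite{HS} for gradient flows.

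\begin{lemma}\label{gradient}
Let $\psi$ be a smooth convex function on an open convex set $\Omega\subset\R^V$, and let $x:[0,\infty)\to\Omega$ solve $\dot x=-\nabla\psi(x)$. Then $\nabla\psi(x(t))$ converges to a vector $\kappa$, and $x(t)/t\to-\kappa$.
\end{lemma}

\begin{proof}
Put $g(t):=\nabla\psi(x(t))$. Since $\frac{d}{dt}|g|^2=-2\langle g,(\nabla^2\psi)g\rangle\le0$, the norm $|g(t)|$ decreases to some $L\ge0$. Let $\kappa$ be a limit point of $(x(0)-x(t))/t=t^{-1}\int_0^tg$ as $t\to\infty$. Then $|\kappa|\le L$. For $s<t$, convexity gives
\[
(t-s)L^2\le\int_s^t|g|^2=\psi(x(s))-\psi(x(t))\le\langle g(s),x(s)-x(t)\rangle.
\]
Dividing by $t$ and passing to the limit yields $L^2\le\langle g(s),\kappa\rangle$. Hence $|g(s)-\kappa|^2\le|g(s)|^2-L^2\to0$. The last assertion follows by averaging.
\end{proof}

\section{Rigidity of degenerate circle pattern metrics}

Call a sequence of metrics $r^n$ \emph{null} if $K(r^n)\to0$.

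\subsection{Key lemmas}
The first lemma reduces Theorem~\ref{main} to a statement about null sequences.

\begin{lemma}\label{zero}
Every solution of \eqref{flow} satisfies $K(r(t))\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{gradient}, $K(r(t))\to\kappa$ and $x(t)/t\to-\kappa$ for some $\kappa\in\R^V$. Let $U:=\{u\mid\kappa_u>0\}$. For $u\in U$ and $w\notin U$, both $x_u$ and $x_u-x_w$ tend to $-\infty$. Hence $r_u\to0$ and $r_u/r_w\to0$; in the hyperbolic case we use $r_u\sim2e^{x_u}$ and $r_w\ge2e^{x_w}$. Lemma~\ref{limit} gives $\sum_{u\in U}\kappa_u=\phi(U)\le0$. So $U$ is empty, that is, $\kappa\le0$.

If $\chi(S)=0$, then $\sum_v\kappa_v=0$. If $\chi(S)<0$, then $x(t)<0$ forces $\kappa\ge0$. In both cases $\kappa=0$.
\end{proof}

Let $\one_U$ denote the indicator vector of $U$.

\begin{lemma}\label{shrink}
If $U$ is tight, $x\in\Omega$ and $s\ge0$, then
\[
\|K(x)-K(x-s\one_U)\|_1\le2K_U(x).
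\]
In particular, if $x^n$ is null, then so is $x^n-s_n\one_U$ for any $s_n\ge0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{known}(i), the vector $H\one_U$ is nonnegative on $U$, is nonpositive off $U$, and has nonnegative sum. Therefore
\[
\delta:=K(x)-K(x-s\one_U)=\int_0^sH(x-\lambda\one_U)\one_U\,d\lambda
\]
has the same three properties. They imply
\[
\|\delta\|_1\le2\sum_{u\in U}\delta_u=2K_U(x)-2K_U(x-s\one_U).
\]
Finally, $K_U(x-s\one_U)\ge\phi(U)=0$ by Lemma~\ref{limit}.
\end{proof}

\begin{lemma}\label{fill}
Suppose that the zero set $Z$ of $\rho\in\R^V_{\ge0}$ is tight. Then for each $v\notin Z$, the curvature of $\rho|_{V\setminus Z}$ on $T_Z$ at $v$ equals $K_v(\rho)$. If all these curvatures vanish, then $T_Z$ is a triangulation.
\end{lemma}

\begin{proof}
Fix a hole with corners $w_1,\dots,w_k$ and sides $e_i=w_iw_{i+1}$, with indices taken modulo $k$. We must show that its total angle at $w_i$ is the same in $T$ and in $T_Z$. By (B), triangles with two corners in $Z$ contribute nothing. In $T$ there remain only the triangles of $\Lk(Z)$ based on $e_{i-1}$ and $e_i$.

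In the Euclidean or hyperbolic plane, draw segments $ow_i$ of lengths $\rho_{w_i}$ from a point $o$, with successive angles $\pi-\Theta(e_i)$. They close up around $o$ by \eqref{closeup}. The triangle $ow_iw_{i+1}$, which is flat if $\Theta(e_i)=0$, has sides $\rho_{w_i}$, $\rho_{w_{i+1}}$ and $\ell(e_i;\rho)$. So it is congruent to the triangle of $\Lk(Z)$ based on $e_i$.

If $k=3$, these triangles tile $w_1w_2w_3$, which is the new triangle of $T_Z$. If $k=4$, all four angles at $o$ are right angles. The chosen diagonal, say $w_1w_3$, then passes through $o$ and has length $\rho_{w_1}+\rho_{w_3}$, as its weight $0$ requires. So the four triangles tile the two new triangles of $T_Z$. This proves the first assertion.

If the curvatures vanish, then $T_Z$ lifts to a tiling of the Euclidean or hyperbolic plane by geodesic triangles. Geodesics between two points are unique there, so the lift is simplicial.
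\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{null}
Let $r^n$ be a null sequence, scaled so that $\max_vr^n_v=1$ if $\chi(S)=0$. Then $Z_T$ is tight, $T_0:=T_{Z_T}$ is a triangulation, and $r^n$ converges to a vector $\rho\in\R^V_{\ge0}$ with zero set $Z_T$. The restriction $\rho|_{V\setminus Z_T}$ is a circle pattern metric on $T_0$, and $\rho$ does not depend on the sequence.
\end{theorem}

\begin{proof}
The sequence is bounded: in the hyperbolic case, $r_v\to\infty$ would give $K_v\to2\pi$ by (B). Pass to a subsequence converging to some $\rho$, with zero set $Z$. Lemma~\ref{limit} gives $\phi(Z)=0$. Also $Z\ne V$, by the scaling if $\chi(S)=0$ and because $\phi(V)<0$ if $\chi(S)<0$. So $Z$ is tight, and $Z\subset Z_T$. By (C) and Lemma~\ref{fill}, $T_Z$ is a triangulation and $\rho|_{V\setminus Z}$ is a circle pattern metric on it.

Let $U$ be any tight set. By Lemma~\ref{shrink}, the sequence $x^n-\one_U$ is null as well. Its radii converge to a vector $\rho'$ with
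\[
0<\rho'_u<\rho_u\quad(u\in U\setminus Z),\qquad\rho'_u=\rho_u\quad(u\notin U\setminus Z).
\]
Thus $\rho'$ has zero set $Z$, and it too restricts to a circle pattern metric on $T_Z$. The two metrics agree at a vertex outside $U\cup Z$, which exists by Lemma~\ref{holes}. Rigidity on $T_Z$ now gives $\rho'=\rho$, that is, $U\subset Z$. Hence $Z=Z_T$.

Rigidity on $T_0$, together with the scaling, leaves only one possibility for $\rho$. So the whole sequence converges to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{zero}, $K(r(t))\to0$, so Theorem~\ref{null} applies along every sequence of times tending to infinity. If $\chi(S)<0$, we obtain $r(t)\to\rho$. This proves (b), and $\rho\notin\R^V_{>0}$ because $Z_T\ne\emptyset$.

If $\chi(S)=0$, we obtain $r(t)/\max_ur_u(t)\to\rho$, so $r(t)/r_v(t)\to\rho/\rho_v$ for every $v\notin Z_T$. The product $\prod_ur_u(t)$ is constant because $K_V=0$, whereas $\prod_u\rho_u=0$. Hence $\max_ur_u(t)\to\infty$, and $r(t)$ has no limit in $\R^V_{\ge0}$. This proves (a). In both cases the uniqueness assertion is Proposition~\ref{known}(ii).
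\end{proof}

\subsection{Smaller scales}
Takatsu derives Theorem~\ref{main} from a result which also gives the ratios of the radii within each collapsing cluster \cite[\S3.2]{Ta}. Lemma~\ref{shrink} yields this too, without induction over the scales. By Lemma~\ref{zero}, the next theorem applies to the flow.

\begin{theorem}\label{fine}
Let $v\in Z_T$, let $M$ be minimal among the tight sets containing $v$, and let $M'$ be the union of the tight proper subsets of $M$. For every null sequence and every $u\in M$, the ratio $r^n_u/r^n_v$ has a finite limit $\rho_u$. This limit does not depend on the sequence, and it vanishes if and only if $u\in M'$.
\end{theorem}

\begin{proof}
In the hyperbolic case the radii on $M$ tend to $0$ by Theorem~\ref{null}. So in both geometries $r^n_u/r^n_v\sim\exp(x^n_u-x^n_v)$ for $u\in M$. After replacing $x^n$ by $x^n-s_n\one_M$ with $s_n$ large, we may therefore assume that $r^n_u/r^n_w\to0$ for all $u\in M$, $w\notin M$.

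Pass to a subsequence along which all ratios of radii converge in $[0,\infty]$, and put $\rho_u:=\lim r^n_u/r^n_v$ for $u\in V$. The sets $\{\rho<\infty\}$ and $\{\rho=0\}$ lie in $M$ and are tight by Lemma~\ref{limit}. The first contains $v$, so it equals $M$. The second omits $v$, so it lies in $M'$.

Let $\sigma$ arise in the same way from a second null sequence. In the spirit of Thurston's proof of rigidity, we sum the curvature over
\[
B:=\{u\in M\mid\rho_u\le\sigma_u\}\ni v.
\]
Let $q,q'\in[0,\infty]^{B\times(V\setminus B)}$ be the limits of the ratios $(r_u/r_w)_{u\in B,\,w\notin B}$ along the two sequences. The Euclidean form of \eqref{sum} expresses $K_B$ as a continuous function $G$ of these ratios, with $G(0)=\phi(B)$. By \eqref{cos}, each term of $G$ is nondecreasing in each ratio. In the hyperbolic case the radii on $B$ tend to $0$, so $A_B\to0$ and the relevant $p_j$ have their Euclidean limits. Thus $G(q)=G(q')=0$ in both cases.

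The entries $q_{uw}=\rho_u/\rho_w$ are finite. If $q_{uw}>0$, then $w\in M\setminus B$, and so $q_{uw}<\sigma_u/\sigma_w=q'_{uw}$. Hence $q\le\lambda q\le q'$ for all $\lambda$ in some interval $[1,\lambda_0]$ with $\lambda_0>1$. By monotonicity, each angle $\theta_f(\lambda q)$ occurring in $G(\lambda q)$ is constant on this interval. Its cosine is real analytic in $\lambda\in(0,\infty)$ by \eqref{cos}, so it is constant for all $\lambda>0$. Letting $\lambda\to0$ gives $\phi(B)=G(0)=G(q)=0$. Minimality forces $B=M$, that is, $\rho\le\sigma$. By symmetry $\rho=\sigma$, which proves convergence and independence of the sequence.

Finally, a tight set $U\subsetneq M$ omits $v$. The null sequence $x^n-\one_U$ has limit ratio $e^{-1}\rho_u$ at $u\in U$, so $\rho_u=e^{-1}\rho_u$. Thus $\rho$ vanishes on $M'$.
\end{proof}

\begin{remark}
These limits are the infinitesimal patterns of \cite{Ta}. The set $M'=\{\rho=0\}$ is tight. For $\sigma\in\R_{>0}^{M\setminus M'}$, let $K^M(\sigma)$ be the curvature of $T_{M'}$ on $M\setminus M'$, computed from the Euclidean form of \eqref{cos} with infinite radii outside $M$. This is the function that Takatsu attaches to $M$.

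Take a null sequence as in the proof above, and multiply $r^n_u$ by $\sigma_u/\rho_u$ for each $u\in M\setminus M'$. At all other vertices the curvature still tends to $0$, because each $p_j$ that changes keeps its limit $c_{1j}$ or $\infty$. On $M\setminus M'$ the curvature tends to $K^M(\sigma)$. This follows from the angle identity of Lemma~\ref{fill}, applied in the Euclidean plane with the radii outside $M$ sent to infinity. So the new sequence is null exactly when $K^M(\sigma)=0$. Hence $\rho|_{M\setminus M'}$ solves this equation, and by Theorem~\ref{fine} it is the only solution up to scaling.
\end{remark}

\end{document}
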